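\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Cohomology of von Neumann algebras with compact coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
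\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\begin{abstract}
By a theorem of Johnson, Parrott and Popa, every derivation from a von Neumann
algebra into the compact operators is inner. We show that the analogous statement
for Hochschild cohomology is false in every degree $n\geq3$. The counterexample is
the infinite tensor power $\cM$ of the free group factor on countably many
generators: in every normal representation on a non-zero separable Hilbert space
$H$, and for every $n\geq 3$, the group $H^n(\cM,K(H))$ contains a copy of
$\ell^\infty/c_0$. The cocycles come from a square summable family of linear maps
whose coboundaries can be replaced, with asymptotically small error, by an
absolutely summable family.
\end{abstract}
\maketitle

\section{Introduction}

The Hochschild cohomology of a von Neumann algebra $\cN\subseteq B(H)$, with
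coefficients in one of the familiar spaces of operators on $H$, has been the subject
of a long series of vanishing theorems; see \cite{SS} for the classical theory.
For instance, $H^n(\cN,\cN)$ and $H^n(\cN,B(H))$ vanish for all $n\geq1$ when $\cN$
is a McDuff factor \cite{CES} or, more generally, a $\mathrm{II}_1$ factor with
property~$\Gamma$ \cite{CPSS}. A proof that $H^n(\cN,\cN)$ always vanishes appears
in the recent preprint~\cite{OAI}.

Less is known when the coefficients are the compact operators $K(H)$, which do not
form a dual module. Johnson and Parrott \cite{JP} proved that $H^1(\cN,K(H))=0$ if
$\cN$ has no $\mathrm{II}_1$ factor as a direct summand, and Popa \cite{Po} removed
this restriction. R\u adulescu \cite{Ra} took up the question of higher degrees. He
proved that the second normal cohomology group vanishes for a large class of finite
algebras, defined in terms of property~$\Gamma$ and Cartan subalgebras. Galatan and
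Popa \cite{GP} extended the theorem on derivations to smooth bimodules, and returned
to the higher groups in \cite[\S5]{GP}. We know of no earlier result that decides,
for a $\mathrm{II}_1$ factor and a degree $n\geq3$, whether $H^n(\cN,K(H))$ vanishes.

Here we give a negative answer to the question whether the Johnson--Parrott--Popa
theorem holds in all degrees. Let $\cM$ be the von Neumann algebra of the direct sum
of countably many copies of the free group $\mathbb F_\infty$. This is a McDuff
factor with separable predual. Our results are the following:
\begin{itemize}
\item[--] for every $n\geq3$, the vector space $\ell^\infty/c_0$ embeds in
$H^n(\cM,K(L^2\cM))$ (Theorem~\ref{t:standard});
\item[--] the same holds in every normal representation of $\cM$ on a non-zero
separable Hilbert space, for both bounded and normal cohomology
(Theorem~\ref{t:all}).
\end{itemize}
For comparison we include a short proof that properly infinite algebras have no
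such cohomology (Corollary~\ref{c:infinite}).

One might have expected McDuff factors to be among the easiest cases for a vanishing
theorem. A compact-valued cocycle on such a factor has a primitive with values in
$B(H)$, and it only remains to make that primitive compact. But the primitive is
obtained from weak limits of averages, which need not preserve compactness. Our
examples show that, from degree three onwards, this loss cannot in general be
repaired.

The construction in degree three runs as follows. We take many free projections
$q_i$ of small trace, and linear cochains $X_i$, each of which detects one of them.
The family $(X_i)$ is square summable. Up to a small error, $\delta X_i$ equals a
bilinear cochain $w_i$ which needs \emph{both} of its arguments to involve the $i$th
free generator, so that $(w_i)$ is absolutely summable. We then add up the $w_i$ along
almost orthogonal directions in a space of very low dimension. Absolute summability
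keeps this sum bounded, and a direct sum of such sums has a compact-valued
coboundary. A compact-valued primitive would yield a bounded substitute for the
corresponding sum of the $X_i$, and the low dimension rules this out.

\begin{rem}
The individual tools are familiar. Splitting a free group according to an end letter
goes back to Powers \cite{Pow}, and is also the basis of the free Hilbert transforms
of \cite{MR}. The cut-off in Section~\ref{ss:smoothing} uses Haagerup's positive
definite functions \cite{Ha}, and the estimate it provides is a form of the uniform
smoothness of \cite{GP}. Almost orthogonal vectors are produced by the usual random
choice. What appears to be new is the use of the gap between the two kinds of
summability as a cohomological obstruction.
\end{rem}

\section{Notation and preliminaries}

\subsection{Cohomology}
All Hilbert spaces are separable, all representations are unital, and inner products
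are linear in the first variable. For a Banach $\cN$-bimodule $\mathcal X$, let
$C^n(\cN,\mathcal X)$ be the space of bounded $n$-linear maps $\cN^n\to\mathcal X$.
The groups $H^n(\cN,\mathcal X)$ are those of the coboundary operator
\begin{align*}
\delta\psi(x_1,\dots,x_{n+1})={}&x_1\psi(x_2,\dots,x_{n+1})
 +\sum_{l=1}^n(-1)^l\psi(x_1,\dots,x_lx_{l+1},\dots,x_{n+1})\\
 &+(-1)^{n+1}\psi(x_1,\dots,x_n)x_{n+1}.
\end{align*}
A cochain with values in $K(H)$ or $B(H)$ is \emph{normal} if it is ultraweakly
continuous in each variable, as a map into $B(H)$. The normal cochains form a
subcomplex, whose cohomology is denoted by $H^n_w$.

For $B(H)$-valued cochains $\psi,\psi'$ of degrees $p,p'$, put
\[
(\psi\cup\psi')(x_1,\dots,x_{p+p'})=\psi(x_1,\dots,x_p)\,\psi'(x_{p+1},\dots,x_{p+p'}).
\]
Then $\delta(\psi\cup\psi')=\delta\psi\cup\psi'+(-1)^p\psi\cup\delta\psi'$.

Apart from textbook material, we rely on the following published results.

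\begin{thm}\label{t:quoted}
Let $\cN\subseteq B(H)$ be a von Neumann algebra.
\begin{enumerate}
\item {\rm\cite[\S2]{JKR}} Every bounded multilinear map $\psi:\cN^n\to B(H)$ has a
unique bounded, separately normal extension $\bar\psi:(\cN^{**})^n\to B(H)$.
\item {\rm\cite{Pf}} $\cN$ is a Grothendieck space; that is, every bounded linear map
from $\cN$ to a separable Banach space is weakly compact.
\item {\rm\cite{Ak}} A bounded sequence in $\cN$ that tends to $0$ in the strong$^*$
topology does so uniformly on each relatively weakly compact subset of $\cN_*$.
\item {\rm\cite{CES,CPSS}} If $\cN$ is a $\mathrm{II}_1$ factor with
property~$\Gamma$, then $H^n(\cN,B(H))=0$ for all $n\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Ha}]\label{t:haagerup}
On a free group with word length $\abs{\cdot}$, the function $g\mapsto\exp(-t\abs g)$
is positive definite for each $t>0$.
\end{thm}

\subsection{The factor}
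For $j\geq1$ let $G_j$ be the free group on $a_{j,1},a_{j,2},\dots$, and put
\[
G=\bigoplus_{j\geq1}G_j,\qquad \cM=\VN(G)\subseteq B(\ell^2G).
\]
We write $e$ for the identity of $G$, and $\abs g$ for word length in the generators
$a_{j,m}$. The algebra $\cM$ is the infinite tensor product of the $\mathrm{II}_1$
factors $\VN(G_j)$. Splitting off a copy of $M_2(\C)$ from each of these shows that
$\cM$ is McDuff. In particular it has property~$\Gamma$, and it is isomorphic to each
of its non-zero corners.

The canonical basis of any space $\ell^2I$ is written $(\eps_t)_{t\in I}$. We identify
$g\in G$ with left translation by $g$. The trace of $\cM$ is $\tau$, and for $x\in\cM$
we put $\widehat x=x\eps_e$ and $\norm x_2=\norm{\widehat x}$. Right multiplication,
given by $\rho(y)\widehat x=\widehat{xy}$, is an isometric $*$-anti-isomorphism of
$\cM$ onto $\cM'$. On a space $\ell^2G\otimes\cE$ we let $x\in\cM$ act as $x\otimes1$.

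\begin{notn}\label{n:k}
For $k\geq2$, let $\Lambda_k$ be the subgroup generated by
$\{a_{j,m}:j,m\leq k\}$, and put
\[
\cA_k=\VN(\Lambda_k),\qquad \cB_k=\VN(G_1\oplus\dots\oplus G_k),\qquad
v_k=a_{1,k+1}a_{2,k+1}\cdots a_{k,k+1}.
\]
Let $\theta_k=1/k$. For each $i\geq1$, choose a spectral projection $q_{k,i}$ of the
Haar unitary $a_{k+1,i}$ with $\tau(q_{k,i})=\theta_k$.
\end{notn}

Thus $\cA_k\subseteq\cB_k$, $v_k\in\cB_k$, and each $q_{k,i}$ commutes with $\cB_k$.
The groups $\Lambda_k$ increase to $G$. Looking at reduced words in each coordinate,
we see that
\begin{equation}\label{eq:double}
(g,g')\mapsto gv_kg'^{-1}\text{ is injective on }\Lambda_k\times\Lambda_k,
\text{ with range disjoint from }\Lambda_k.
\end{equation}
We usually drop the subscript $k$ while $k$ is fixed.

\section{A first reduction}

We begin with two general facts about compact-valued cochains: they can be made
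normal, and normal ones are jointly continuous. The first is an adaptation of
\cite{JKR}. Continuity in each variable separately was observed in \cite{Ra}; see
also \cite[\S5]{GP}, and \cite[\S4]{CPSS} for a related joint continuity theorem.

\begin{lem}\label{l:prism}
Let $\pi_0,\pi_1:\cN\to\cN_1$ be $*$-homomorphisms of von Neumann algebras, not
necessarily unital or normal, and let $s\in\cN_1$ satisfy $\pi_0(x)s=s\pi_1(x)$ for all
$x$. Given an $n$-cocycle $\phi$ on $\cN_1$, with $n\geq1$, put
\[
\kappa(x_1,\dots,x_{n-1})=\sum_{l=0}^{n-1}(-1)^l
\phi(\pi_0x_1,\dots,\pi_0x_l,s,\pi_1x_{l+1},\dots,\pi_1x_{n-1}).
\]
If $\cN$ acts through $\pi_0$ on the left and through $\pi_1$ on the right, then
\[
\delta\kappa(x_1,\dots,x_n)=s\,\phi(\pi_1x_1,\dots,\pi_1x_n)
-\phi(\pi_0x_1,\dots,\pi_0x_n)\,s.
\]
\end{lem}

\begin{proof}
This is the standard prism identity. Expand
\[
0=\sum_{l=0}^n(-1)^l\,\delta\phi(\pi_0x_1,\dots,\pi_0x_l,s,\pi_1x_{l+1},\dots,\pi_1x_n).
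\]
The terms with an argument $\pi_0(x_l)s$ cancel those with an argument $s\pi_1(x_l)$.
The two terms in which $s$ stands outside $\phi$ give the right-hand side of the
asserted formula, and the others add up to $-\delta\kappa(x_1,\dots,x_n)$.
\end{proof}

\begin{lem}\label{l:normal}
Let $\cN\subseteq B(H)$ be a von Neumann algebra and let $n\geq1$.
\begin{enumerate}
\item The natural map $H^n_w(\cN,K(H))\to H^n(\cN,K(H))$ is bijective.
\item Let $\psi\in C^n(\cN,K(H))$ be normal. If, for each $l$, the bounded sequence
$(x_{l,j})_j$ converges strong$^*$ to $x_l$, then
$\psi(x_{1,j},\dots,x_{n,j})\to\psi(x_1,\dots,x_n)$ in norm.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A bounded linear map $T:\cN\to K(H)$ is weakly compact, by
Theorem~\ref{t:quoted}(ii). Its normal extension
$T^{**}:\cN^{**}\to K(H)^{**}=B(H)$ is therefore compact-valued. Applying this one
variable at a time, we find that $\bar\psi$ is compact-valued whenever $\psi$ is.

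Let $\pi:\cN^{**}\to\cN$ be the normal extension of the identity map, and let $z$ be
its central support. Then $\iota(x)=zx$ defines a normal $*$-homomorphism
$\cN\to\cN^{**}$ with $\pi\iota=\mathrm{id}$. Put
$\psi^\sharp(x_1,\dots,x_n)=\bar\psi(\iota x_1,\dots,\iota x_n)$; this is a normal
compact-valued cochain. Let $\cN^{**}$ act through $\pi$. Uniqueness of normal
extensions gives $\overline{\delta\psi}=\delta\bar\psi$, and also gives
$\bar\psi=\psi\circ(\pi,\dots,\pi)$ when $\psi$ is normal. Hence $\sharp$ commutes
with $\delta$ and fixes normal cochains, which proves injectivity.

If $\phi$ is a cocycle, apply Lemma~\ref{l:prism} to $\bar\phi$, taking $\pi_0$ to be
the canonical inclusion, $\pi_1=\iota$ and $s=z$. We get $\phi^\sharp-\phi=\delta\kappa$
with $\kappa$ compact-valued, which proves surjectivity.

(ii) Let $T$ be a bounded normal linear map from $\cN$ to the compact operators on any
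separable Hilbert space. Then $T^*$ maps the unit ball of the trace class to a
relatively weakly compact subset of $\cN_*$. The assertion for $T$ thus follows from
Theorem~\ref{t:quoted}(iii).

For $n\geq2$ put
$T_j=\psi(\,\cdot\,,x_{2,j},\dots,x_{n,j})-\psi(\,\cdot\,,x_2,\dots,x_n)$. By induction,
$\norm{T_jx}\to0$ for each $x$. So $\bigoplus_jT_j$ is a bounded normal map into
$K(H\otimes\ell^2)$, and the linear case gives $\norm{T_j(x_{1,j}-x_1)}\to0$. The
difference that we have to estimate is
\[
T_j(x_{1,j}-x_1)+T_jx_1+\psi(x_{1,j}-x_1,x_2,\dots,x_n),
\]
and all three terms tend to $0$.
\end{proof}

The next consequence is not needed later, but it explains why we look for a
counterexample among finite algebras.

\begin{cor}\label{c:infinite}
If $\cN\subseteq B(H)$ is properly infinite, then $H^n(\cN,K(H))=0$ for all $n\geq1$.
\end{cor}

\begin{proof}
Let $\phi$ be a normal $n$-cocycle, and let $s_1,s_2,\ldots\in\cN$ be isometries with
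orthogonal ranges. Put
$\phi_j(x_1,\dots,x_n)=s_j^*\phi(s_jx_1s_j^*,\dots,s_jx_ns_j^*)s_j$.
Since $s_jy_js_j^*\to0$ strong$^*$ for every bounded sequence $(y_j)$,
Lemma~\ref{l:normal}(ii) gives $\norm{\phi_j}\to0$. Lemma~\ref{l:prism}, with
$\pi_0(x)=s_jxs_j^*$, $\pi_1=\mathrm{id}$ and $s=s_j$, gives
$\phi-\phi_j=\delta(s_j^*\kappa)$ for the usual actions, where
$\norm\kappa\leq n\norm\phi$. Choose $j$ with $\norm{\phi_j}\leq\norm\phi/2$, repeat
with $\phi_j$ in place of $\phi$, and sum the resulting geometric series of cochains.
\end{proof}

\section{Summable cochains from free projections}

Fix $k\geq2$, and use Notation~\ref{n:k} without the subscript $k$.

\subsection{Splitting at the last letter}
Let $\E:\cM\to\cB$ be the trace-preserving conditional expectation, and let $p_\cB$ be
the projection onto $\ell^2(G_1\oplus\dots\oplus G_k)$. Let $P_i$ be the projection
onto the closed span of those $\eps_g$ for which the $G_{k+1}$-coordinate of $g$, as a
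reduced word, ends in $a_{k+1,i}^{\pm1}$. The $P_i$ are mutually orthogonal, they commute
with $\rho(\cB)$, and $P_ip_\cB=0$.

If a reduced word does not end in $a_{k+1,i}^{\pm1}$, then it does so after right
multiplication by a non-zero power of $a_{k+1,i}$. Hence
\begin{equation}\label{eq:compress}
(1-P_i)\rho(q_i)(1-P_i)=\theta(1-P_i),
\qquad\text{and so}\qquad \norm{\rho(q_i)(1-P_i)}\leq\theta^{1/2}.
\end{equation}

\begin{lem}\label{l:free}
We have $\norm{q_iq_j}\leq2\theta^{1/2}$ for $i\neq j$. For every finitely supported
sequence of scalars $(\lambda_i)$,
\[
\Big\|\sum_i\lambda_i(q_i-\theta)\Big\|\leq2\Big(\sum_i\abs{\lambda_i}^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Since $P_i\leq1-P_j$, we have
\[
\norm{\rho(q_i)\rho(q_j)}\leq\norm{\rho(q_i)(1-P_i)}+\norm{(1-P_j)\rho(q_j)}
\leq2\theta^{1/2}.
\]
By \eqref{eq:compress}, the contraction $u_i=\rho(q_i-\theta)$ equals
$P_iu_i+(1-P_i)u_iP_i$. The operators $P_iu_i$ have mutually orthogonal ranges, and so
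do the adjoints of the operators $(1-P_i)u_iP_i$. The second inequality follows.
\end{proof}

Put
\[
S_i=\theta^{-1/2}\rho(q_i),\qquad R_i=S_iP_i,\qquad T_i=S_i(1-P_i).
\]
By \eqref{eq:compress}, $T_i$ is a contraction. The operator $S_i$ commutes with $\cM$,
and $S_ip_\cB=T_ip_\cB$. Therefore
\begin{equation}\label{eq:SR}
\norm{S_iyp_\cB}\leq\norm y,\qquad \norm{R_iyp_\cB}\leq2\norm y\qquad(y\in\cM).
\end{equation}
All three operators commute with $\rho(\cB)$. Recall that, if an operator $u$ commutes
with $\rho(\cB)$, then $p_\cB up_\cB=bp_\cB$ for a unique $b\in\cB$.

\begin{dfn}
Define $\omega_i:\cM\to\cB$ and $\beta_i:\cM\times\cM\to\cB$ by
\[
\omega_i(x)=\theta^{-1}\E\big(x(q_i-\theta)\big),\qquad
\beta_i(x,y)\,p_\cB=p_\cB\,xR_i^*R_iy\,p_\cB.
\]
\end{dfn}

These maps are normal in each variable.

\begin{lem}\label{l:beta}
Let $x,y\in\cM$.
\begin{enumerate}
\item $\omega_i$ is a $\cB$-bimodule map that vanishes on $\cB$, and
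$\norm{\omega_i}\leq2$. Also $\norm{\beta_i}\leq4$, and $\beta_i(x,y)=0$ if $x$ or $y$
lies in $\cB$.
\item $\norm{\omega_i(xy)-\beta_i(x,y)}_2\leq2\norm x\norm y_2+2\norm x_2\norm y$.
\item For each $g\in G_1\oplus\dots\oplus G_k$,
\[
\sum_i\abs{\widehat{\omega_i(x)}(g)}^2\leq k\norm x^2,\qquad
\sum_i\abs{\widehat{\beta_i(x,y)}(g)}\leq k\norm x\norm y.
\]
\item For $b\in\cB$ we have $\omega_i(bq_i)=(1-\theta)b$ and
$\beta_i(q_i,bq_i)=(1-\theta)^2b$, while $\omega_j(bq_i)=\beta_j(q_i,bq_i)=0$ for
$j\neq i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b\in\cB$, the operator $p_\cB xS_i^*S_i$ sends $\widehat b$ to
$\theta^{-1}p_\cB\widehat{xq_ib}$. Thus
\begin{equation}\label{eq:omega}
(\omega_i(x)+\E(x))\,p_\cB=p_\cB xS_i^*S_ip_\cB=(S_ip_\cB)^*x(S_ip_\cB).
\end{equation}
The norm bounds in (i) now follow from \eqref{eq:SR}. The other assertions of (i) hold
because $q_i$ commutes with $\cB$, $\E(q_i)=\theta$ and $R_ip_\cB=0$.

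For (ii), apply \eqref{eq:omega} to $xy$, and move $y$ past $S_i^*S_i$. Since
$S_i^*S_i-R_i^*R_i=S_i^*T_i+T_i^*R_i$, we obtain
$\omega_i(xy)-\beta_i(x,y)=b_1+b_2-\E(xy)$, where $b_1,b_2\in\cB$ are given by
\[
b_1p_\cB=p_\cB xS_i^*T_iyp_\cB,\qquad b_2p_\cB=p_\cB xT_i^*R_iyp_\cB.
\]
By \eqref{eq:SR},
\[
\norm{b_1}_2=\norm{b_1\eps_e}\leq\norm x\norm y_2,\qquad
\norm{b_2}_2=\norm{b_2^*\eps_e}\leq2\norm y\norm x_2.
\]
Moreover $\norm{\E(xy)}_2\leq\norm x\norm y_2$, and (ii) follows.

For (iii), note that $\widehat{\omega_i(x)}(g)$ is the inner product of $\widehat x$
with $\theta^{-1}g(q_i-\theta)\eps_e$. As $i$ varies, these vectors are orthogonal, and
their squared norms are at most $\theta^{-1}=k$. Bessel's inequality gives the first
estimate. The second follows from the Cauchy--Schwarz inequality, since the $P_i$ are
mutually orthogonal and
\[
\abs{\widehat{\beta_i(x,y)}(g)}=\abs{\ip{R_i\widehat y}{R_ix^*\eps_g}}
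\leq k\,\norm{P_i\widehat y}\,\norm{P_ix^*\eps_g}.
\]

Finally, $\E(q_i(q_j-\theta))$ is $\theta(1-\theta)$ if $j=i$, and $0$ otherwise. The
operator $P_jbq_ip_\cB$ is $b(q_i-\theta)p_\cB$ if $j=i$, and $0$ otherwise. Hence
$R_ibq_ip_\cB=(1-\theta)\theta^{-1/2}bq_ip_\cB$, and (iv) follows.
\end{proof}

\subsection{Passing to finite-rank operators}\label{ss:smoothing}
For $b\in\cB$, let $\chi(b)$ be the operator on $\ell^2G$ with matrix entries
\[
\ip{\chi(b)\eps_{g'}}{\eps_g}=
\begin{cases}\widehat b(gvg'^{-1})&\text{if }g,g'\in\Lambda,\\ 0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:double}, its Hilbert--Schmidt norm is at most $\norm b_2$. Also
$\chi(1)=0$, and $\chi(v)$ is the projection $p_e$ onto $\C\eps_e$. We have
\begin{equation}\label{eq:chi}
\chi(aba')=a\chi(b)a'\qquad(a,a'\in\cA,\ b\in\cB).
\end{equation}
For $a,a'\in\Lambda$ this can be read off from the matrix entries, and the general case
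follows by Kaplansky's density theorem.

Let $h(g)=\exp(-\abs g/k)$ for $g\in\Lambda$, and $h(g)=0$ for $g\notin\Lambda$. Let
$F=F_k$ be the finite set $\{g\in\Lambda:\abs g\leq k^2\}$, and put $h_0=h1_F$. We regard
$h$ and $h_0$ as multiplication operators. Then $\norm{h-h_0}\leq\exp(-k)$, and
\begin{equation}\label{eq:central}
\norm{[g,h_0]}\leq\abs g/k+2\exp(-k)\qquad(g\in\Lambda).
\end{equation}
Define
\[
\sigma(b)=h_0\chi(b)h_0\qquad(b\in\cB).
\]
This is a normal map into the finite-dimensional space $B(\ell^2F)\subseteq K(\ell^2G)$.
It satisfies $\norm{\sigma(b)}\leq\norm b_2$, $\sigma(1)=0$ and $\sigma(v)=p_e$.

\begin{lem}\label{l:smooth}
For $x\in\cM$ and $b\in\cB$, both $\norm{x\sigma(b)}$ and $\norm{\sigma(b)x}$ are at most
$(\norm x_2+\exp(-k)\norm x)\norm b$.
\end{lem}

\begin{proof}
By Theorem~\ref{t:haagerup}, $h$ is positive definite on the product of free groups
$\Lambda$, and hence on $G$. So $\Phi(g)=h(g)g$ defines a normal unital completely
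positive map $\Phi:\cM\to\cA$. It satisfies $h\widehat y=\widehat{\Phi(y)}$ and
$\tau(\Phi(x)y)=\tau(x\Phi(y))$. Put $a=\Phi(x^*x)^{1/2}\in\cA$, so that
$\norm a_2=\norm x_2$. For $y\in\cM$, the Kadison--Schwarz inequality gives
\[
\norm{xh\widehat y}^2=\tau\big(x^*x\,\Phi(y)\Phi(y)^*\big)
\leq\tau\big(x^*x\,\Phi(yy^*)\big)=\norm{a\widehat y}^2.
\]
Thus $\norm{xh\xi}\leq\norm{a\xi}$ for all $\xi\in\ell^2G$. By \eqref{eq:chi},
\[
\norm{xh\chi(b)}\leq\norm{a\chi(b)}=\norm{\chi(ab)}\leq\norm{ab}_2\leq\norm x_2\norm b.
\]
Likewise, with $a'=\Phi(xx^*)^{1/2}$, we have
$\norm{\chi(b)hx}\leq\norm{\chi(b)a'}\leq\norm x_2\norm b$. Replacing $h$ by $h_0$ costs
at most $\exp(-k)\norm x\norm b$.
\end{proof}

\begin{dfn}
Define normal cochains on $\cM$, with values in $B(\ell^2F_k)$, by
\[
X_i=X_{k,i}=\sigma\circ\omega_i,\qquad w_i=w_{k,i}=-\sigma\circ\beta_i.
\]
Put $D_i=D_{k,i}=\delta X_i-w_i$, the coboundary being taken in $B(\ell^2G)$, and put
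$C_k=k\abs{F_k}^2$.
\end{dfn}

\begin{prop}\label{p:blocks}
Let $x,y\in\cM$.
\begin{enumerate}
\item $\norm{X_i}\leq2$ and $\norm{w_i}\leq4$.
\item $\big(\sum_i\norm{X_i(x)}^2\big)^{1/2}\leq C_k\norm x$ and
$\sum_i\norm{w_i(x,y)}\leq C_k\norm x\norm y$.
\item $\sup_i\norm{D_{k,i}(x,y)}\to0$ as $k\to\infty$.
\item $X_j(q_i)=0$ for all $i,j$, and $X_j(vq_i)=w_j(q_i,vq_i)=0$ for $j\neq i$, while
\[
X_i(vq_i)=(1-\theta)p_e,\qquad w_i(q_i,vq_i)=-(1-\theta)^2p_e.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Parts (i) and (iv) are immediate from Lemma~\ref{l:beta}. Part (ii) follows from
Lemma~\ref{l:beta}(iii), because
$\norm{\sigma(b)}\leq\sum_{g,g'\in F}\abs{\widehat b(gvg'^{-1})}$.

For (iii), write
\[
D_i(x,y)=xX_i(y)+X_i(x)y-\sigma\big(\omega_i(xy)-\beta_i(x,y)\big).
\]
Lemmas \ref{l:beta} and~\ref{l:smooth} give
\begin{equation}\label{eq:Dsmall}
\norm{D_i(x,y)}\leq4\big(\norm x_2\norm y+\norm x\norm y_2+\exp(-k)\norm x\norm y\big).
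\end{equation}
For $a\in\cA$, Lemma~\ref{l:beta}(i) and \eqref{eq:chi} give
\begin{equation}\label{eq:Dcomm}
D_i(a,y)=[a,h_0]\,\chi(\omega_i(y))\,h_0,\qquad
D_i(x,a)=h_0\,\chi(\omega_i(x))\,[h_0,a].
\end{equation}
Now let $x,y$ be contractions and let $\epsilon>0$. Choose contractions $a,b$ in the
group algebra $\C G$ with $\norm{x-a}_2<\epsilon$ and $\norm{y-b}_2<\epsilon$. They lie
in $\cA_k$ for all large $k$. In the decomposition
\[
D_i(x,y)=D_i(a,y)+D_i(x-a,b)+D_i(x-a,y-b),
\]
the first two terms tend to $0$ as $k\to\infty$, uniformly in $i$, by \eqref{eq:central}
and \eqref{eq:Dcomm}. By \eqref{eq:Dsmall}, the third has norm at most
$16\epsilon+16\exp(-k)$. Since $\epsilon$ is arbitrary, (iii) follows.
\end{proof}

The constant $C_k$ is very large. What matters is that it does not depend on how many
indices $i$ we use.

\section{Packing the cochains into one cocycle}

From now on we fix a degree $n\geq3$ and put $r=n-2$.

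\subsection{Summing along almost orthogonal directions}
For each $k\geq2$ put $\mu=\mu_k=k^{-1}C_k^{-2r}$. Choose an integer $d=d_k$ and, with
\begin{equation}\label{eq:N}
N=N_k=k\,d^{2r},
\end{equation}
unit vectors $\xi_1,\dots,\xi_N\in\C^d$ such that all coordinates are $\pm d^{-1/2}$ and
\[
\abs{\ip{\xi_i}{\xi_j}}\leq\mu\qquad(i\neq j).
\]
This is possible. Indeed, for independent random signs, Hoeffding's inequality bounds
the probability of failure by $N^2\exp(-d\mu^2/2)$, which is less than $1$ for large $d$.

Identify $\{1,\dots,N\}$ with $\Z/N$. Let $Z$ be the quotient of $(\Z/N)^r$ by its
diagonal subgroup, so that $\abs Z=N^{r-1}$. We write $[\ii]\in Z$ for the class of
$\ii=(i_1,\dots,i_r)$. In the finite-dimensional Hilbert space
$\cE_k=(\C^d)^{\otimes r}\otimes\ell^2Z$, consider the unit vectors
\[
\eta_\ii=\xi_{i_1}\otimes\dots\otimes\xi_{i_r}\otimes\eps_0,\qquad
\zeta_\ii=\xi_{i_1}\otimes\dots\otimes\xi_{i_r}\otimes\eps_{[\ii]},
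\]
and the rank-one operators $t_\ii=\ip{\,\cdot\,}{\eta_\ii}\zeta_\ii$. When $n=3$ the group
$Z$ is trivial, and $t_i$ is just the projection onto $\C\xi_i$.

For a family $u=(u_\ii)$ in $B(\ell^2G)$, define the norm
\[
\nu(u)=\Big(\sum_{z\in Z}\Big(\sum_{[\ii]=z}\norm{u_\ii}\Big)^2\Big)^{1/2}.
\]

\begin{lem}\label{l:pack}
For every such family the following hold.
\begin{enumerate}
\item $\big\|\sum_\ii u_\ii\otimes t_\ii\big\|^2\leq\max_\ii\norm{u_\ii}^2+\mu\,\nu(u)^2$.
\item If $\norm{u_\ii}\leq f_1(i_1)\cdots f_r(i_r)$ for non-negative functions $f_m$,
then for each $l$,
\[
\nu(u)\leq\norm{f_l}_{\ell^1}\prod_{m\neq l}\norm{f_m}_{\ell^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\lambda_\ii=\norm{u_\ii}$. The left-hand side is the norm of
$\sum_{\ii,\jj}u_\ii^*u_\jj\otimes t_\ii^*t_\jj$. The sum of the terms with $\ii=\jj$ is
positive, and is dominated by $1\otimes\sum_\ii\lambda_\ii^2t_\ii^*t_\ii$. The latter has
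the same norm as the Gram matrix of the vectors $\lambda_\ii\eta_\ii$. Bounding the
off-diagonal part of this matrix by its Hilbert--Schmidt norm, we get at most
\[
\max_\ii\lambda_\ii^2+\mu\sum_\ii\lambda_\ii^2.
\]
For $\ii\neq\jj$, the number $\norm{t_\ii^*t_\jj}=\abs{\ip{\zeta_\jj}{\zeta_\ii}}$ is at
most $\mu$, and it is zero unless $[\ii]=[\jj]$. So the remaining terms contribute at most
$\mu\sum\lambda_\ii\lambda_\jj$, summed over $\ii\neq\jj$ with $[\ii]=[\jj]$. Adding the
two bounds gives (i).

(ii) On the slice $\{\ii:i_l=i\}$ the map $\ii\mapsto[\ii]$ is injective. The restriction
of $u$ to this slice therefore has $\nu$-norm at most
$f_l(i)\prod_{m\neq l}\norm{f_m}_{\ell^2}$. Now sum over $i$.
\end{proof}

\begin{dfn}
Define normal cochains of degree $r+1=n-1$ by
\[
w_\ii=\sum_{l=1}^r(-1)^{l-1}X_{i_1}\cup\dots\cup X_{i_{l-1}}\cup w_{i_l}\cup
X_{i_{l+1}}\cup\dots\cup X_{i_r}
\]
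and
\[
W_k(x_1,\dots,x_{n-1})=\sum_\ii w_\ii(x_1,\dots,x_{n-1})\otimes t_\ii .
\]
The values of $W_k$ lie in $B(\ell^2F_k\otimes\cE_k)\subseteq K(\ell^2G\otimes\cE_k)$.
\end{dfn}

\begin{prop}\label{p:Wk}
We have $\sup_k\norm{W_k}<\infty$, and $\norm{\delta W_k(x_1,\dots,x_n)}\to0$ as
$k\to\infty$ for all $x_1,\dots,x_n\in\cM$. Moreover, for every $k$ and $\ii$,
\begin{equation}\label{eq:value}
W_k(q_{i_1},vq_{i_1},vq_{i_2},\dots,vq_{i_r})=-(1-\theta)^{r+1}\,p_e\otimes t_\ii.
\end{equation}
\end{prop}

\begin{proof}
Evaluate the family $(w_\ii)$ at a tuple of contractions. By
Proposition~\ref{p:blocks}(i), each entry has norm at most $r2^{r+1}$. By
Proposition~\ref{p:blocks}(ii) and Lemma~\ref{l:pack}(ii), the family has $\nu$-norm at
most $rC_k^r$. Hence Lemma~\ref{l:pack}(i) gives
\[
\norm{W_k}^2\leq r^24^{r+1}+r^2/k.
\]

We have $\delta W_k=\sum_\ii\delta w_\ii\otimes t_\ii$, and the formula for $\delta w_\ii$
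has $r+3$ terms. For contractions $x_1,\dots,x_n$, the same argument thus gives
\[
\norm{\delta W_k(x_1,\dots,x_n)}^2\leq
\max_\ii\norm{\delta w_\ii(x_1,\dots,x_n)}^2+(r+3)^2r^2/k.
\]
Define $D_\ii$ by the same formula as $w_\ii$, with $D_{i_l}$ in place of $w_{i_l}$. By
the Leibniz rule, $w_\ii+D_\ii=\delta(X_{i_1}\cup\dots\cup X_{i_r})$, so that
$\delta w_\ii=-\delta D_\ii$. By Proposition~\ref{p:blocks}(i) and (iii), the value of
$D_\ii$ at any fixed tuple tends to $0$ as $k\to\infty$, uniformly in $\ii$. The same
is then true of $\delta D_\ii$, and the second assertion follows.

For \eqref{eq:value}, evaluate $w_\jj$ at the given tuple and use
Proposition~\ref{p:blocks}(iv). The summands with $l\geq2$ contain the factor
$X_{j_1}(q_{i_1})=0$. The summand with $l=1$ is $-(1-\theta)^{r+1}p_e$ if $\jj=\ii$, and
is $0$ otherwise.
\end{proof}

Put $\widetilde H=\ell^2G\otimes\bigoplus_{k\geq2}\cE_k$, and let $\Pi$ be the projection
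onto $\bigoplus_k\ell^2F_k\otimes\cE_k$. For a bounded scalar sequence $c=(c_k)_{k\geq2}$,
put
\[
W^c=\bigoplus_kc_kW_k\in C^{n-1}(\cM,B(\widetilde H)).
\]
This is a normal cochain, and $W^c=\Pi W^c\Pi$. Each value of $\delta W^c$ is block
diagonal, with finite-rank blocks whose norms tend to $0$. So $\delta W^c$ is
compact-valued.

\subsection{Returning to the standard representation}

\begin{lem}\label{l:V}
There is a partial isometry $V:\widetilde H\to\ell^2G$ such that $V^*V=\Pi$ and
\[
\norm{V^*xV-\Pi x\Pi}_{\mathrm{HS}}\leq\sqrt2\,\norm x_2\qquad(x\in\cM).
\]
\end{lem}

\begin{proof}
List orthonormal bases of the spaces $\cE_k$ as a single sequence $(f_\alpha)_{\alpha\geq1}$.
Put $F(\alpha)=F_k$ if $f_\alpha\in\cE_k$. We choose $g_\alpha\in G$ recursively. At stage
$\alpha$, take $m$ so large that $\Lambda_m$ contains $F(\alpha)$ and the finite set
$\Omega_\alpha=\bigcup_{\alpha'<\alpha}F(\alpha')g_{\alpha'}$, and put $g_\alpha=v_m$.

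By \eqref{eq:double}, the set $F(\alpha)g_\alpha$ is disjoint from $\Omega_\alpha$. Also, the
elements $sg_\alpha t^{-1}$, for $s\in F(\alpha)$ and $t\in\Omega_\alpha$, are distinct and
lie outside $\Lambda_m$, whereas the corresponding elements from earlier stages lie in
$\Lambda_m$. Hence the elements
\begin{equation}\label{eq:differences}
sg_\alpha(s'g_{\alpha'})^{-1}\qquad(s\in F(\alpha),\ s'\in F(\alpha'))
\end{equation}
with $\alpha>\alpha'$ are all distinct. Taking inverses, so are those with
$\alpha<\alpha'$.

Put $V(\eps_s\otimes f_\alpha)=\eps_{sg_\alpha}$ for $s\in F(\alpha)$, and let $V$ vanish on
the range of $1-\Pi$. Then $V^*V=\Pi$. On the range of $\Pi$, the matrix entries of
$V^*xV$ are the values of $\widehat x$ at the elements \eqref{eq:differences}. For
$\alpha=\alpha'$ they agree with the entries of $\Pi x\Pi$. For $\alpha\neq\alpha'$ the
entries of $\Pi x\Pi$ vanish, and each element of $G$ occurs at most twice in
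\eqref{eq:differences}.
\end{proof}

\begin{dfn}
For $c\in\ell^\infty$, put $\Psi^c=VW^cV^*\in C^{n-1}(\cM,B(\ell^2G))$ and
$\phi^c=\delta\Psi^c$.
\end{dfn}

\begin{lem}\label{l:compact}
The cocycle $\phi^c$ is normal and takes values in $K(\ell^2G)$.
\end{lem}

\begin{proof}
Normality is clear. Fix $x_1,\dots,x_n$, and write $u=W^c(x_2,\dots,x_n)$ and
$u'=W^c(x_1,\dots,x_{n-1})$. Since $W^c=\Pi W^c\Pi$, the two off-diagonal corners of the
compact operator $\delta W^c(x_1,\dots,x_n)$, with respect to $\Pi$, are
$(1-\Pi)x_1u$ and $(-1)^nu'x_n(1-\Pi)$. So both of these are compact.

Put $\Delta(x)=xV-Vx$. By Lemma~\ref{l:V} we have, modulo compact operators,
\begin{align*}
\Pi\Delta(x)^*\Delta(x)\Pi
&=V^*x^*xV-V^*x^*Vx\Pi-\Pi x^*V^*xV+\Pi x^*\Pi x\Pi\\
&\equiv\Pi x^*(1-\Pi)x\Pi .
\end{align*}
It follows that $\Delta(x_1)u$ and $\Delta(x_n^*)u'^*$ are compact. Finally,
\[
\phi^c(x_1,\dots,x_n)=V\,\delta W^c(x_1,\dots,x_n)\,V^*
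+\Delta(x_1)uV^*+(-1)^nVu'\Delta(x_n^*)^*,
\]
and each term on the right is compact.
\end{proof}

If $c\in c_0$, then $\Psi^c$ is itself compact-valued, so $\phi^c$ is a coboundary in
$C^*(\cM,K(\ell^2G))$. The converse is the remaining point, and it is proved in the
next section.

\begin{prop}\label{p:nontrivial}
If $\phi^c=\delta\psi$ for some $\psi\in C^{n-1}(\cM,K(\ell^2G))$, then $c\in c_0$.
\end{prop}

\section{The proof of Proposition~\ref{p:nontrivial}}

By Lemma~\ref{l:normal}(i) we may assume that $\psi$ is normal. The cochain
$\Psi^c-\psi$ is a cocycle of degree $r+1$ with values in $B(\ell^2G)$. By
Theorem~\ref{t:quoted}(iv), there is a bounded $r$-linear map $Y:\cM^r\to B(\ell^2G)$ with
\begin{equation}\label{eq:Y}
\delta Y=\Psi^c-\psi.
\end{equation}
Note that $Y$ and $\psi$ do not depend on $k$.

For each $k$, define an isometry $U=U_k:\cE_k\to\ell^2G$ by $U\eta=V(\eps_e\otimes\eta)$.
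Put
\[
x_i=vq_i,\qquad y_i=v(q_i-\theta)\qquad(1\leq i\leq N).
\]
These are contractions, and $\norm{x_i-y_i}=\theta$. We shall estimate the average
\[
m_k=N^{-r}\sum_{\ii}\ip{Y(y_{i_1},\dots,y_{i_r})U\eta_\ii}{U\zeta_\ii}
\]
in two ways.

The first estimate recovers the values of $Y$ from those of $\delta Y$, by inserting the
local left unit $q_i$ in front of $x_i$. Insertion of local units is a known way of
filling Hochschild chains; see \cite[\S4]{CGW} for its use in semigroup algebras. Its
advantage here is that $q_i$, unlike the identity, is small in $\norm\cdot_2$.

\begin{lem}\label{l:lower}
$m_k-c_k\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
We write $o(1)$ for a quantity whose norm tends to $0$ as $k\to\infty$, uniformly in the
indices. Call $\ii$ \emph{good} if $i_l\neq i_{l+1}$ for $1\leq l<r$.

Lemma~\ref{l:V} gives $\norm{U^*xU-\tau(x)1}\leq\sqrt2\norm x_2$. Therefore
\[
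\norm{x_iU}^2=\norm{q_iU}^2=\norm{U^*q_iU}\leq\theta+(2\theta)^{1/2}=o(1).
\]
For $i\neq j$, Lemma~\ref{l:free} gives $\norm{x_ix_j}=\norm{v^2q_iq_j}=o(1)$.

Let $\ii$ be good, and expand $U^*\delta Y(q_{i_1},x_{i_1},\dots,x_{i_r})U$. By the
estimates just made, the two outer terms are $o(1)$, and so is each term containing a
product $x_{i_l}x_{i_{l+1}}$. The only other term contains $q_{i_1}x_{i_1}=x_{i_1}$. Hence
\[
U^*\,\delta Y(q_{i_1},x_{i_1},\dots,x_{i_r})\,U=-U^*Y(x_{i_1},\dots,x_{i_r})U+o(1).
\]
Every entry of the tuple on the left is a contraction with $\norm\cdot_2$-norm $k^{-1/2}$.
On bounded sets, convergence in $\norm\cdot_2$ is strong$^*$ convergence. So the value of
$\psi$ at this tuple is $o(1)$, by Lemma~\ref{l:normal}(ii). By \eqref{eq:value} and
\eqref{eq:Y}, the left-hand side is therefore $-c_kt_\ii+o(1)$. Replacing each $x_i$ by
$y_i$, we conclude that
\[
U^*Y(y_{i_1},\dots,y_{i_r})U=c_kt_\ii+o(1).
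\]
Since $t_\ii\eta_\ii=\zeta_\ii$, each good term in the average $m_k$ is $c_k+o(1)$. The
other terms are bounded by $\norm Y$, and their proportion is at most $(r-1)/N$.
\end{proof}

The second estimate uses only that $Y$ is bounded and that $d$ is much smaller than $N$.

\begin{lem}\label{l:upper}
$\abs{m_k}\leq2^r\norm Y\,k^{-1/2}$.
\end{lem}

\begin{proof}
For each character $\gamma$ of $Z$, put
$\tilde\gamma=\abs Z^{-1/2}\sum_z\gamma(z)\eps_z$. These vectors form an orthonormal basis
of $\ell^2Z$. We can write $\gamma([\ii])=\gamma_1(i_1)\cdots\gamma_r(i_r)$ with characters
$\gamma_l$ of $\Z/N$. Let $s,s'$ range over $\{1,\dots,d\}^r$, which indexes the canonical
basis of $(\C^d)^{\otimes r}$. Then
\begin{align*}
\eta_\ii&=\sum_s\Big(\prod_{l=1}^r\xi_{i_l}(s_l)\Big)\,\eps_s\otimes\eps_0,\\
\zeta_\ii&=\abs Z^{-1/2}\sum_{s',\gamma}
\Big(\prod_{l=1}^r\xi_{i_l}(s'_l)\overline{\gamma_l(i_l)}\Big)\,\eps_{s'}\otimes\tilde\gamma .
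\end{align*}
All the coefficients are products over $l$, so the sum over $\ii$ can be taken inside the
multilinear map $Y$. This gives
\[
m_k=N^{-r}\abs Z^{-1/2}\sum_{s,s',\gamma}
\ip{Y(z_1,\dots,z_r)\,U(\eps_s\otimes\eps_0)}{U(\eps_{s'}\otimes\tilde\gamma)},
\]
where
\[
z_l=z_l(s,s',\gamma)=\sum_{i=1}^N\xi_i(s_l)\,\xi_i(s'_l)\,\gamma_l(i)\,y_i .
\]
Each coefficient in $z_l$ has modulus $1/d$, so Lemma~\ref{l:free} gives
$\norm{z_l}\leq2N^{1/2}/d$. There are $d^{2r}\abs Z$ triples $(s,s',\gamma)$, and
$\abs Z=N^{r-1}$. Therefore
\[
\abs{m_k}\leq N^{-r}\,N^{(r-1)/2}\,d^{2r}\,\norm Y\,(2N^{1/2}/d)^r
=2^r\norm Y\,d^rN^{-1/2}.
\]
By \eqref{eq:N}, this is the required bound.
\end{proof}

Lemmas \ref{l:lower} and~\ref{l:upper} together show that $c_k\to0$. This proves
Proposition~\ref{p:nontrivial}.\qed

\section{The non-vanishing theorems}

The map $c\mapsto\phi^c$ is linear. By Lemma~\ref{l:compact},
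Proposition~\ref{p:nontrivial} and the sentence preceding that proposition, we have proved
the following.

\begin{thm}\label{t:standard}
Let $G$ be the direct sum of countably many copies of $\mathbb F_\infty$, and let
$\cM=\VN(G)$. For each $n\geq3$, the map $c\mapsto[\phi^c]$ induces a linear injection
\[
\ell^\infty/c_0\longrightarrow H^n(\cM,K(\ell^2G)).
\]
\end{thm}

It remains to remove the dependence on the representation.

\begin{thm}\label{t:all}
Let $\cM$ act normally on a non-zero separable Hilbert space $H$, and let $n\geq3$. Then
$H^n(\cM,K(H))\cong H^n_w(\cM,K(H))$, and this vector space contains a copy of
$\ell^\infty/c_0$. In particular, it is infinite-dimensional.
\end{thm}

\begin{proof}
The isomorphism is Lemma~\ref{l:normal}(i). Suppose first that $\dim_\cM H\geq1$. Then
there is a projection $p$, commuting with $\cM$, such that $pH\cong\ell^2G$ as an
$\cM$-module. So $K(\ell^2G)\cong pK(H)p$ is a direct summand of the bimodule $K(H)$, and
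Theorem~\ref{t:standard} applies.

In general, choose an integer $m$ with $m\dim_\cM H\geq1$, and write $\cM=M_m(\cM_0)$, where
$\cM_0=f\cM f$ and $f$ is the first diagonal matrix unit. Then $\cM_0\cong\cM$, and
$\dim_{\cM_0}(fH)=m\dim_\cM H\geq1$. By the first case, $\ell^\infty/c_0$ embeds in
$H^n(\cM_0,K(fH))$.

Identify $K(H)$ with $M_m(K(fH))$. Amplification of multilinear maps, according to the
rule for matrix multiplication, is a cochain map
$C^*(\cM_0,K(fH))\to C^*(\cM,K(H))$. Restricting the variables to $\cM_0$ and compressing
the values by $f$ gives a cochain map that is a left inverse to it. Hence
$H^n(\cM_0,K(fH))$ embeds in $H^n(\cM,K(H))$.
\end{proof}

\begin{rem}
By Lemma~\ref{l:normal}(ii), the cocycles $\phi^c$ are jointly continuous on bounded sets,
from $\norm\cdot_2$ to the operator norm. Thus vanishing cannot be restored by requiring
the cochains to be smooth in each variable, as is considered in \cite[\S5]{GP}.
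\end{rem}

\section{Conclusion}

The theorem of Johnson, Parrott and Popa has no extension, valid for all von Neumann
algebras, to any degree above two. It fails on a separable Hilbert space, and for a factor
whose cohomology with coefficients in itself and in $B(H)$ vanishes in every positive
degree.

Our method says nothing about degree two, because the contradiction comes from a map $Y$ in
$n-2$ variables. Nor does it decide the higher groups for every $\mathrm{II}_1$ factor. We
used freeness of the projections $q_i$ to make the family $(w_i)$ summable, and we used the
fact that they commute with larger and larger subalgebras to make the errors $D_i$ small.
The hyperfinite factor lacks the first feature, and the free group factors lack the second.
It would be interesting to know whether $H^3(\cN,K(L^2\cN))$ vanishes in these two cases.

\end{document}
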